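\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\re}{Re}

\title{Hyperbola graphs of large girth and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperbola graph of a field $F$ has vertex set $F^2$, with $(x,y)$ adjacent to $(x',y')$ if $(x-x')(y-y')=1$. We prove that its chromatic number is infinite whenever $F$ is infinite, and we obtain the following results.
\begin{enumerate}
\item Over every infinite field, we construct $n$-vertex induced subgraphs of the hyperbola graph with girth at least $g$ and chromatic number at least $(\log n)^{1/12-o(1)}$. In particular, the Lorentzian plane and the unit distance graph of $\mathbb{C}^2$ have no finite coloring. This settles problems going back to Bardestani and Mallahi-Karai, and to Madore.

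\item We show that over an infinite field of characteristic other than 2, every finite coloring of the invertible $d\times d$ matrices, $d\geq 2$, gives the same color to two matrices with a singular sum. This completes the solution of Problem 525 of the 22nd British Combinatorial Conference.

\item We prove that if $E\subset\Z^2$ has density $\delta>0$, then $\{xy:(x,y)\in E-E\}$ contains every multiple of a positive integer $N\leq \exp(\delta^{-O(1)})$. This answers a question of Fish.
\end{enumerate}
\end{abstract}

\section{Introduction}

The Hadwiger--Nelson problem asks how many colors the plane needs if points at distance 1 must be colored differently. The same question can be asked about any quadratic form $q$ on a vector space $F^d$, by joining $u$ and $v$ when $q(u-v)=1$. For the Euclidean form, the unit sphere is bounded and the answer is finite. If $q$ is \emph{isotropic}, that is, it has a non-trivial zero, then one expects an infinite answer over every infinite field. With three or more variables, the unit sphere of such a form contains polynomial curves, and so tools related to the Furstenberg--S\'ark\"ozy theorem are available. With two variables it is a hyperbola, which contains no such curve.

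Recently, Tomon \cite{T26} gave a flexible recipe for geometric graphs of large girth and small independence number. One describes adjacency by a polynomial equation on a grid, proves that dense subsets of the grid span many edges, and uses graph containers to pass to a sparse random sample. We carry out this recipe for the hyperbola. In Tomon's graphs of circles and of integer distances, the many edges come from large cliques along lines, and the hyperbola graph has no large cliques. Our substitute is a system of layers which behaves like a clique on average. It resembles the box construction of the same paper.

\medskip
\noindent\textbf{AI declaration.} This paper was written by an AI system.

\subsection{The hyperbola graph}

Given a field $F$, let $H_F$ be the graph on $F^2$ in which $(x,y)\sim(x',y')$ if $(x-x')(y-y')=1$. After a linear change of coordinates, $H_{\mathbb{R}}$ is the unit distance graph of the Lorentzian form $x^2-y^2$, and $H_{\mathbb{C}}$ is that of the form $x^2+y^2$ over $\mathbb{C}$.

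Madore \cite{Madore} studied these two graphs and left open whether their chromatic numbers are finite. He observed that $H_{\mathbb{R}}$ is triangle-free and not bipartite. Bardestani and Mallahi-Karai \cite{BM1} proved that over a local field of characteristic zero, the graph of a quadratic form has infinite \emph{Borel} chromatic number exactly when the form is isotropic. Their argument does not apply to arbitrary colorings. Davies \cite{D23} handled arbitrary colorings in three variables, showing that $\mathbb{Q}^3$ with a Lorentzian form has infinite chromatic number. For the Euclidean plane, a passage from arbitrary to measurable colorings was found very recently \cite{OAI}; see also \cite{D26} for several forbidden distances. We do not use these results.

To our knowledge, it was not known whether $\chi(H_{\mathbb{Q}})$, $\chi(H_{\mathbb{R}})$ or $\chi(H_{\mathbb{C}})$ is infinite. We settle the problem over all fields, even if short cycles are forbidden.

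\begin{theorem}\label{thm:main}
Let $F$ be an infinite field and $g$ a positive integer. For infinitely many $n$, the graph $H_F$ has an induced subgraph on $n$ vertices with girth at least $g$, independence number $O\big(n(\frac{\log\log n}{\log n})^{1/12}\big)$, and thus chromatic number $\Omega\big((\frac{\log n}{\log\log n})^{1/12}\big)$.
\end{theorem}

\begin{corollary}\label{cor:forms}
Let $F$ be an infinite field of characteristic other than 2, and let $q$ be a non-degenerate isotropic quadratic form on $F^d$. Then the graph on $F^d$ defined by $q(u-v)=1$ has infinite chromatic number.
\end{corollary}

In particular, for non-degenerate forms, the dichotomy of \cite{BM1} also holds for the ordinary chromatic number.

\subsection{Singular sums of matrices}

Let $F$ have characteristic other than 2. The \emph{regular graph} $\Gamma_d(F)$ has the invertible $d\times d$ matrices over $F$ as vertices, and two of them are adjacent if their sum is singular. Akbari, Jamaali and Seyed Fakhari \cite{AJS} proved that its clique number is bounded in terms of $d$ alone. Problem 525 in \cite{Cameron} asks whether its chromatic number is finite too.

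Tomon \cite{T15} gave a negative answer for the algebraic closure of $\F_p$, by proving lower bounds over large finite fields; see also \cite{BM2}. In characteristic zero, Bardestani and Mallahi-Karai \cite{BM1} settled the Borel variant over local fields. We answer the original question for every field.

\begin{theorem}\label{thm:matrix}
Let $d\geq 2$, and let $F$ be a field of characteristic other than 2. Then $\chi(\Gamma_d(F))$ is finite if and only if $F$ is finite.
\end{theorem}

\subsection{Products in difference sets}

The \emph{upper Banach density} of $E\subset\Z^2$ is the limit superior, as $M\to\infty$, of the largest density of $E$ in an $M\times M$ square. Bj\"orklund and Fish \cite{BF} showed that the form $xy-z^2$ maps the difference set of a dense subset of $\Z^3$ onto a set containing a non-trivial subgroup of $\Z$. Fish \cite{Fish} proved the analogous statement for the form $xy$ and dense product sets $E_1\times E_2$. He asked whether it holds for all dense subsets of $\Z^2$. We show that it does, with a subgroup that depends only on the density.

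\begin{theorem}\label{thm:fish}
For every $\delta\in(0,1)$ there is a positive integer $N$ with $\log N=O(\delta^{-12}\log(2/\delta))$ such that every $E\subset \Z^2$ of upper Banach density at least $\delta$ satisfies
$$N\Z\subset\{xy:(x,y)\in E-E\}.$$
\end{theorem}

The sets $p\Z\times\Z$ show that $N$ must be divisible by every prime $p\leq 1/\delta$. Hence, $\log N=\Omega(1/\delta)$ for small $\delta$, and only the exponent can be improved substantially.

\medskip
\noindent\textbf{Organization.} Section \ref{sect:prelim} collects the standard tools. In Section \ref{sect:sums}, we prove the exponential sum estimate behind all our results. Theorem \ref{thm:main} is proved in Section \ref{sect:girth}. Corollary \ref{cor:forms} and Theorem \ref{thm:matrix} are deduced in Section \ref{sect:matrix}, and Theorem \ref{thm:fish} is proved in Section \ref{sect:fish}.

\section{Preliminaries}\label{sect:prelim}

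All implied constants are absolute. A \emph{character} of an abelian group is a homomorphism to the unit circle, with no continuity assumed. Characters of a field are those of its additive group. As the circle is divisible, every character of a subgroup extends to the whole group.

We use the graph container method of Kleitman and Winston \cite{KW} in the following form.

\begin{lemma}\label{lemma:container}
Let $G$ be a graph on $m$ vertices, and let $\Delta_0\geq 1$. Suppose that every set of at least $M$ vertices induces a subgraph of maximum degree at least $\Delta_0$. Then there are at most $(e\Delta_0)^{m/\Delta_0}$ sets, each of size at most $M+m/\Delta_0$, such that every independent set lies in one of them.
\end{lemma}

\begin{proof}
Order the vertices, and let $I$ be independent. Start with $S=\emptyset$ and $T=V(G)$. While $G[T]$ has a vertex of degree at least $\Delta_0$, let $v$ be the first one. If $v\notin I$, delete it from $T$. Otherwise, move $v$ to $S$ and delete its neighbors from $T$.

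At the end, $I\subset S\cup T$, $|T|<M$ and $|S|\leq m/\Delta_0$. The procedure makes the same steps if $I$ is replaced by the final set $S$, so $S$ determines $T$. Finally, there are at most $(e\Delta_0)^{m/\Delta_0}$ sets of size at most $m/\Delta_0$.
\end{proof}

\begin{lemma}[Chernoff bound]\label{lemma:chernoff}
If $X$ is binomial, then $\mathbb{P}(X\leq \E X/2)\leq e^{-\E X/8}$, and $\mathbb{P}(X\geq x)\leq e^{-x/6}$ for every $x\geq 2\E X$.
\end{lemma}

\section{Exponential sums along the hyperbola}\label{sect:sums}

In this section, we show that almost dilation-invariant parts of the hyperbola have no significant negative Fourier coefficient. Given a finite set $A\subset F$, let $P(A)$ be the set of non-zero elements of the form
$$a_1+a_2-a_3-a_4\qquad\text{or}\qquad 1+(a_1-a_2)(a_3-a_4),$$
where $a_1,\dots,a_4\in A$. Note that $P(A)$ contains all non-zero differences of $A$. Say that a finite non-empty set $\Lambda\subset F\setminus\{0\}$ is \emph{$k$-stable} if there is a $k$-element set $A\subset F$ such that
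$$|\xi\Lambda\setminus\Lambda|\leq |\Lambda|/k\qquad\text{for every }\xi\in P(A).$$

\begin{theorem}\label{thm:sum}
There is an absolute constant $c_0\geq1$ with the following property. If $\Lambda$ is $k$-stable and $\varphi,\psi$ are characters of $F$, then
$$\re\ \frac{1}{|\Lambda|}\sum_{t\in\Lambda}\varphi(t)\psi(1/t)\geq -c_0k^{-1/4}.$$
\end{theorem}

\begin{proof}
Let $A$ witness that $\Lambda$ is $k$-stable. Throughout, $t$ is a uniform element of $\Lambda$, the letters $a,a',b,a_i,b_i$ denote uniform elements of $A$, and all of these are independent.

Call $\xi\in F$ \emph{good} if it is a product of at most seven factors, each an element of $P(A)$ or the inverse of one. The quantity $|\xi\Lambda\triangle\Lambda|$ is subadditive under products and unchanged by inversion. Hence, for every good $\xi$ and every function $h:F\setminus\{0\}\to\mathbb{C}$ with $|h|\leq 1$,
\begin{equation}\label{eq:stable}
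\E_t\, h(\xi t)=\E_t\, h(t)+O(1/k).
\end{equation}

Let $M_t(a,b)=\varphi\big(\frac{t}{a-b}\big)$ if $a\neq b$, and let $M_t(a,a)=1$. Define
$$Z(t)=\E_{a,b}\,M_t(a,b)\,\psi(a/t)\,\overline{\psi(b/t)}.$$
We have $a\neq b$ with probability $1-1/k$. Applying (\ref{eq:stable}) with $h(t)=\varphi(t)\psi(1/t)$ and $\xi=1/(a-b)$ gives
\begin{equation}\label{eq:Z}
\E_t\,\varphi(t)\psi(1/t)=\E_t\,Z(t)+O(1/k).
\end{equation}
We control $Z$ by the following three functions, none of which involves $\psi$:
\begin{align*}
u(t)&=|\E_a\,\varphi(at)|^2=\E_{a,a'}\,\varphi((a-a')t),\\
D(t)&=\E_{a,b}\,|1-M_t(a,b)|^2,\\
C(t)&=\E_{a_1,a_2,b_1,b_2}\,M_t(a_1,b_1)\overline{M_t(a_1,b_2)}\,\overline{M_t(a_2,b_1)}M_t(a_2,b_2).
\end{align*}
Observe that $0\leq u(t)\leq 1$.

\begin{claim}\label{claim:point}
For every $t$, the number $C(t)$ is real, and
$$\re Z(t)\geq -D(t)^{1/2},\qquad |Z(t)|^4\leq C(t),\qquad 1-C(t)\leq 8D(t).$$
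\end{claim}

\begin{proof}
If $M_t$ is replaced by the all-one matrix, then $Z(t)$ becomes $|\E_a\psi(a/t)|^2\geq0$. This replacement changes $Z(t)$ by at most $\E_{a,b}|1-M_t(a,b)|\leq D(t)^{1/2}$, which proves the first inequality.

Next, $C(t)=\E_{b_1,b_2}|\E_aM_t(a,b_1)\overline{M_t(a,b_2)}|^2$, so $C(t)$ is real. By the Cauchy--Schwarz inequality,
$$|Z(t)|^2\leq \E_a\big|\E_bM_t(a,b)\overline{\psi(b/t)}\big|^2\leq \E_{b_1,b_2}\big|\E_aM_t(a,b_1)\overline{M_t(a,b_2)}\big|\leq C(t)^{1/2}.$$

Finally, complex numbers $z_1,\dots,z_4$ of modulus 1 satisfy
$$1-\re(z_1z_2z_3z_4)=\tfrac12|1-z_1z_2z_3z_4|^2\leq 2\sum_{i=1}^4|1-z_i|^2.$$
Applying this to the four factors in $C(t)$ and averaging gives the third inequality.
\end{proof}

\begin{claim}\label{claim:mean}
We have $\E_t\,u(t)D(t)=O(1/k)$ and $\E_t\,(1-u(t))C(t)=O(1/k)$.
\end{claim}

\begin{proof}
Put $c=\E_t\varphi(t)$. If $\xi$ is a random element which is independent of $t$ and good with probability $1-O(1/k)$, then (\ref{eq:stable}) gives $\E\,\varphi(\xi t)=c+O(1/k)$. We use this three times.

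First, $a-a'$ is good unless $a=a'$. Therefore, $\E_tu(t)=c+O(1/k)$.

Second, if $b_1\neq b_2$, then
$$(a-a')+\frac{1}{b_1-b_2}=\frac{1+(a-a')(b_1-b_2)}{b_1-b_2}.$$
This element is good unless the numerator vanishes, which happens for at most one value of $a$ once the other variables are fixed. Therefore, $\E\,u(t)M_t(b_1,b_2)=c+O(1/k)$. As $D(t)=2-2\re\E_{b_1,b_2}M_t(b_1,b_2)$, the first two estimates give $\E_tu(t)D(t)=O(1/k)$.

Third, if all denominators are non-zero, then
\begin{equation}\label{eq:cycle}
\frac{1}{a_1-b_1}-\frac{1}{a_1-b_2}-\frac{1}{a_2-b_1}+\frac{1}{a_2-b_2}
=\frac{(b_1-b_2)(a_2-a_1)(a_1+a_2-b_1-b_2)}{(a_1-b_1)(a_1-b_2)(a_2-b_1)(a_2-b_2)}.
\end{equation}
Each of the seven factors on the right vanishes with probability at most $1/k$, and lies in $P(A)$ otherwise. Therefore, $\E_tC(t)=c+O(1/k)$. Using Claim \ref{claim:point}, we conclude
$$0\leq \E_t(1-u)C=\E_tC-\E_tu+\E_tu(1-C)\leq O(1/k)+8\,\E_tuD=O(1/k).\qedhere$$
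\end{proof}

Now write $Z=uZ+(1-u)Z$. Since $0\leq u\leq 1$, Claim \ref{claim:point} gives
$$\re Z\geq -(uD)^{1/2}-((1-u)C)^{1/4}$$
for every $t$. By Jensen's inequality and Claim \ref{claim:mean}, it follows that $\re\E_tZ\geq -O(k^{-1/4})$. Together with (\ref{eq:Z}), this proves the theorem.
\end{proof}

The usual eigenvalue argument turns this estimate into a count of edges.

\begin{lemma}\label{lemma:count}
Let $\Lambda$ be $k$-stable, let $\nu\in F\setminus\{0\}$, and write $s_t=(t,\nu/t)$. Let $W\subset F^2$ be an additive subgroup containing $s_t$ for every $t\in\Lambda$, and let $\pi:W\to\Gamma$ be a homomorphism to a finite abelian group. Then for every $U\subset\Gamma$, the number of pairs $(v,t)\in U\times\Lambda$ with $v+\pi(s_t)\in U$ is at least
$$|\Lambda||U|\left(\frac{|U|}{|\Gamma|}-c_0k^{-1/4}\right).$$
\end{lemma}

\begin{proof}
For a character $\gamma$ of $\Gamma$, let $\widehat U(\gamma)=\sum_{v\in U}\gamma(v)$. By orthogonality, the number of pairs is
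$$\frac{|\Lambda|}{|\Gamma|}\sum_\gamma|\widehat U(\gamma)|^2\,\re\E_t\gamma(\pi(s_t)).$$
The character $\gamma\circ\pi$ extends to $F^2$, where it has the form $(x,y)\mapsto\varphi(x)\psi(y)$. Theorem \ref{thm:sum}, applied to $\varphi$ and $y\mapsto\psi(\nu y)$, gives $\re\E_t\gamma(\pi(s_t))\geq -c_0k^{-1/4}$. The trivial character contributes $|U|^2$ to the sum, and $\sum_\gamma|\widehat U(\gamma)|^2=|\Gamma||U|$. The bound follows.
\end{proof}

It remains to find stable sets. We use the divisors of a highly divisible element, where unit multiples count as distinct divisors.

\begin{lemma}\label{lemma:divisors}
In each of the following cases, there is a non-zero $N\in R$ with the stated properties whose set $\Lambda$ of divisors in $R$ is $k$-stable.
\begin{enumerate}
\item $R=\Z$ and $k\geq 2$. Here $N>0$ and $\log N=O(k^3\log k)$.
\item $R=\F_p[T]$ and $k=p^j$ with $j\geq 1$. Here $\deg N\cdot\log p=O(k^3\log k)$.
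\item $R$ is a field with $k$ elements. Here $N=1$ and $|\Lambda|=k-1$.
\end{enumerate}
In the first two cases, $\log|\Lambda|\geq k$ if $k$ is sufficiently large.
\end{lemma}

\begin{proof}
In case 3, take $A=R$ and note that $\Lambda$ is a multiplicative group containing $P(A)$.

In the other cases, we take $N=\Pi^{L-1}$, where $\Pi$ is a product of distinct primes of $R$. In a uniform random divisor $t$ of $N$, the exponent of each of these primes is uniform in $\{0,\dots,L-1\}$. Thus, if $\xi$ is a unit times a product of $\omega$ of these primes, counted with multiplicity, then $\xi t\notin\Lambda$ with probability at most $\omega/L$.

In case 1, let $A=\{1,\dots,k\}$. Every $\xi\in P(A)$ satisfies $|\xi|\leq k^2$, so it has at most $2\log_2k$ prime factors. Let $\Pi$ be the product of the primes up to $k^2$, and let $L=\lceil 2k\log_2k\rceil$. Then $\Lambda$ is $k$-stable, and $\log\Pi=O(k^2)$ by Chebyshev's estimate.

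In case 2, let $A$ consist of the polynomials of degree less than $j$. Every $\xi\in P(A)$ has degree less than $2j$. Let $\Pi$ be the product of the monic irreducible polynomials of degree less than $2j$, and let $L=2jk$. Then $\Lambda$ is $k$-stable, and $\deg\Pi\leq\sum_{i<2j}p^i\leq k^2$.

In both cases, $\Pi$ has at least $k$ prime factors when $k$ is large, so $|\Lambda|\geq L^k\geq e^k$.
\end{proof}

\noindent\textbf{Discussion.} The proof of Theorem \ref{thm:sum} has a geometric meaning. For fixed $t$, consider the $k$ horizontal lines $y=a/t$ with $a\in A$. In $H_F$, any two of them are joined by a perfect matching, which shifts the first coordinate by $t/(a-b)$. Apart from its diagonal, $M_t$ is the adjacency matrix of this layered graph at the frequency $\varphi$.

The box graph of \cite[Section 3]{T26} also consists of layers indexed by a common set. There, an independent set meets different layers in almost disjoint sets, as if the layers formed a clique. In our setting, this happens only on average over $t$. For most $t$, either $u(t)$ is close to 1 and $\varphi$ barely sees the shifts, or the 4-cycles cancel and $\varphi$ is negligible.

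Counting 4-cycles is the fourth moment method of Kloosterman \cite{Kl}. Indeed, over a finite field, Theorem \ref{thm:sum} is a one-sided form of his bound. Eigenvalue bounds were applied to these graphs in \cite{T15,BM1,BM2}. Almost dilation-invariant sets are a familiar tool in the Ramsey theory of fields, see Bergelson and Moreira \cite{BeMo}.

\section{Hyperbola graphs of large girth}\label{sect:girth}

In this section, we prove Theorem \ref{thm:main}, following the sampling scheme of \cite[Sections 6--8]{T26}. We may assume that $g\geq 4$.

An infinite field $F$ contains $\Z$, or a copy of $\F_p[T]$, or arbitrarily large finite fields. Thus, Lemma \ref{lemma:divisors} applies to a subring $R\subset F$ for infinitely many $k$. Let $k$ be sufficiently large in terms of $F$ and $g$, and take $N$ and $\Lambda$ from the lemma. In the three cases of the lemma, define the grid $Q\subset R^2$ as
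$$\{1,\dots,N\}^2,\qquad \{x\in\F_p[T]:\deg x\leq\deg N\}^2,\qquad R^2,$$
respectively. Let $G$ be the graph on $Q$ in which $(x,y)\sim(x',y')$ if $(x-x')(y-y')=N$. The map $(x,y)\mapsto(x,y/N)$ identifies $G$ with an induced subgraph of $H_F$.

Set
$$m=|Q|,\qquad \Delta=|\Lambda|,\qquad \eps=\max\{c_0k^{-1/4},1/\log\Delta\}.$$
Adjacent vertices differ by $s_t=(t,N/t)$ for some $t\in\Lambda$, so every degree is at most $\Delta$. Moreover, $\Delta\leq m$ and $\Delta\to\infty$ as $k\to\infty$. We also have
\begin{equation}\label{eq:eps}
\eps=O\left(\Big(\frac{\log\log m}{\log m}\Big)^{1/12}\right).
\end{equation}
Indeed, in the first two cases $k\leq\log\Delta\leq\log m=O(k^3\log k)$, so $\eps=O(k^{-1/4})$ and $k^3=\Omega(\log m/\log\log m)$. In the third case, $m=k^2$ and $\eps=O(1/\log m)$.

We begin with supersaturation.

\begin{lemma}\label{lemma:sat}
If $U\subset Q$ and $|U|\geq 18\eps m$, then $G[U]$ has maximum degree at least $\eps\Delta$.
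\end{lemma}

\begin{proof}
We apply Lemma \ref{lemma:count} with $\nu=N$. In positive characteristic, $Q$ is a group containing every $s_t$, so we take $W=\Gamma=Q$ and let $\pi$ be the identity.

In characteristic zero, let $\pi$ be the reduction of $W=\Z^2$ modulo $2N+1$. It is injective on $Q$. If $v,v'\in Q$ and $\pi(v+s_t)=\pi(v')$, then $v+s_t=v'$, since the coordinates of $v+s_t-v'$ have absolute value less than $2N$.

In all cases, $|\Gamma|\leq 9m$. Hence, the degree sum of $G[U]$ is at least $\Delta|U|(|U|/(9m)-\eps)\geq\eps\Delta|U|$.
\end{proof}

Let $\rho=\Delta^{-1+1/g}$, and let $U$ contain each vertex of $Q$ independently with probability $\rho$. Note that $\rho m\geq\Delta^{1/g}\to\infty$.

\begin{lemma}\label{lemma:ind}
With probability $1-o(1)$, we have $|U|\geq\rho m/2$ and $\alpha(G[U])\leq 38\eps\rho m$.
\end{lemma}

\begin{proof}
The first inequality follows from Lemma \ref{lemma:chernoff}. For the second, apply Lemma \ref{lemma:container} with $M=18\eps m$ and $\Delta_0=\eps\Delta$, which is allowed by Lemma \ref{lemma:sat}. As $1/\log\Delta\leq\eps\leq1$, each container has size at most $18\eps m+m/(\eps\Delta)\leq 19\eps m$, and the number of containers is at most $\exp(2m(\log\Delta)^2/\Delta)$.

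By Lemma \ref{lemma:chernoff}, a given container has at least $38\eps\rho m$ elements in $U$ with probability at most $\exp(-6\eps\rho m)$. Thus, the probability that this happens for some container is at most
$$\exp\left(\frac{m}{\Delta}\Big(2(\log\Delta)^2-\frac{6\Delta^{1/g}}{\log\Delta}\Big)\right)=o(1).\qedhere$$
\end{proof}

Next, we count short cycles.

\begin{lemma}\label{lemma:cycles}
For every $\ell\geq3$, the graph $G$ has at most $2m\Delta^{\ell-2}$ cycles of length $\ell$.
\end{lemma}

\begin{proof}
Let $v$ and $v+(x,y)$ be distinct vertices. If $v+s_t$ is a common neighbor, then $(t-x)(N/t-y)=N$, that is,
$$yt^2-xyt+xN=0.$$
This polynomial in $t$ is non-zero, so there are at most two common neighbors. Now there are at most $m\Delta^{\ell-2}$ choices for the first $\ell-1$ vertices of a cycle, and then at most two for the last one.
\end{proof}

By Lemma \ref{lemma:cycles}, the expected number of cycles of length less than $g$ in $G[U]$ is at most
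$$\sum_{\ell=3}^{g-1}2m\Delta^{\ell-2}\rho^\ell=\frac{2\rho m}{\Delta}\sum_{\ell=3}^{g-1}(\rho\Delta)^{\ell-1}\leq 2g\Delta^{-2/g}\rho m=o(\rho m).$$
By Markov's inequality, some $U$ satisfies the conclusion of Lemma \ref{lemma:ind} and spans at most $\rho m/4$ such cycles. Delete a vertex from each of them, and let $V$ be the remaining set.

Then $G[V]$ has girth at least $g$, its order $n$ satisfies $\rho m/4\leq n\leq m$, and $\alpha(G[V])\leq152\eps n$. As $k$ grows, $n\to\infty$. Since $\log\log x/\log x$ is eventually decreasing, (\ref{eq:eps}) remains true with $n$ in place of $m$. This proves Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Discussion.} In characteristic zero, our graphs have chromatic number $O(\log N)$. Indeed, some prime $p=O(\log N)$ does not divide $N$, and the first coordinate modulo $p$ is a proper coloring. So a polylogarithmic bound is the most that these grids can give. We do not know the best exponent.

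\section{Quadratic forms and matrices}\label{sect:matrix}

In this section, we embed $H_F$ in the graphs of Corollary \ref{cor:forms} and Theorem \ref{thm:matrix}. Both embeddings are induced, so the girth and independence bounds of Theorem \ref{thm:main} carry over.

\begin{proof}[Proof of Corollary \ref{cor:forms}]
A non-degenerate isotropic form in characteristic other than 2 contains a hyperbolic plane. That is, there are linearly independent vectors $e,f$ with $q(xe+yf)=xy$ for all $x,y\in F$. Their span induces a copy of $H_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
If $F$ is finite, then so is $\Gamma_d(F)$. Otherwise, we use an embedding which goes back to Bardestani and Mallahi-Karai \cite{BM1}. Let
$$B(x,y)=\begin{pmatrix}1-4xy& x\\ -4y&1\end{pmatrix}\oplus I_{d-2}.$$
These matrices are distinct and have determinant 1, and
$$\det\big(B(x,y)+B(x',y')\big)=2^{d}\big(1-(x-x')(y-y')\big).$$
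Hence, they induce a copy of $H_F$ in $\Gamma_d(F)$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Products in difference sets}\label{sect:fish}

In this section, we prove Theorem \ref{thm:fish}. Let $k=\lceil(2c_0/\delta)^4\rceil$, so that $c_0k^{-1/4}\leq\delta/2$. Take $N$ and $\Lambda$ from the first case of Lemma \ref{lemma:divisors}. Then
$$\log N=O(k^3\log k)=O(\delta^{-12}\log(2/\delta)).$$

Let $E$ have upper Banach density at least $\delta$, and let $\nu\in N\Z$. If $\nu=0$, then the vector $(0,0)\in E-E$ suffices, so assume that $\nu\neq0$. The vectors $s_t=(t,\nu/t)$ with $t\in\Lambda$ are integral, and their coordinates have absolute value at most $|\nu|$.

For arbitrarily large $M$, some translate of $E$ meets $\{1,\dots,M\}^2$ in a set $U$ of size at least $3\delta M^2/4$. Let $\pi$ be the reduction of $\Z^2$ modulo $M+|\nu|$, which is injective on $U$. If $M$ is large enough, then $|U|/(M+|\nu|)^2>\delta/2$. By Lemma \ref{lemma:count}, there are $v,v'\in U$ and $t\in\Lambda$ with $\pi(v+s_t)=\pi(v')$.

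The coordinates of $v+s_t-v'$ have absolute value less than $M+|\nu|$, so $v'-v=s_t$. Thus, $s_t\in E-E$, and the product of its coordinates is $\nu$. This proves Theorem \ref{thm:fish}.

\end{document}
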